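# Exact directional antiblockade in Rydberg arrays and the limit set by van der Waals tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** The directional antiblockade lets a Rydberg atom change state only when its left neighbor is excited. It is known as a rotating-wave approximation, and we show that it can fail after a number of Rabi cycles of order $V/\Omega$, the ratio of interaction to drive. We construct bounded pulses that make it exact, for any number of cycles and any system size, whenever the interactions have finite range. They realize the Floquet quantum East model, and any nearest-neighbor facilitation rule in any dimension, without error. With the full van der Waals tail, we prove that no spatially periodic drive can be exactly chiral. The violation per cycle can still be lowered to $(\Omega/V)^6$ up to logarithms, and this power is optimal for protocols of the kind we use.

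*Introduction.—* Rydberg arrays convert strong interactions into kinetic constraints, which makes them a natural setting for slow and non-ergodic quantum dynamics [1]. Constraints that tell left from right are of particular interest, because they underlie localization without disorder in the quantum East model and its Floquet version [2,3]. Valencia-Tortora, Pancotti, Fleischhauer, Bernien and Marino showed how to obtain such a constraint by staggering the atomic spacings and the drive frequencies [4]. Staggered chains have since been proposed for directional transport [5] and constrained superradiance [6]. These schemes, like the Rydberg cellular automata of Refs. [7,8], discard off-resonant processes. General results on controllability and Hamiltonian engineering [9] do not provide an exact constraint at a cost independent of system size. Since the interest of East models lies in their long-time behavior, it matters how long the constraint survives.

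In this work we remove the approximation for interactions of finite range, including the complete model of Ref. [4]. We then show that the untruncated van der Waals interaction forbids exact chirality under any spatially periodic drive, and we determine how closely our type of protocol can approach it.

Several ingredients are known. Updating one sublattice at a time goes back to Lloyd [10] and is used in Refs. [7,8]. Berman and coworkers cancelled near-resonant transitions in nearest-neighbor Ising chains with rectangular $2\pi k$ pulses [11]. Prescribing the frequency response of a finite pulse is standard in magnetic resonance and nonlinear Fourier analysis [12]. What we add is an explicit exact construction for arbitrary finite-range couplings, the impossibility theorem, and the matching bounds in the presence of tails.

*Chiral interactions at finite drive.—* We consider two-level atoms with

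$$
H(t)=H_0+\sum_j\left[f_j(t)\sigma_j^++\text{h.c.}\right],\qquad H_0=\sum_{i<k}V_{ik}Q_iQ_k. \tag{1}
$$

Here $\sigma^+=|1\rangle\langle0|$, $Q=|1\rangle\langle1|$, $P=1-Q$ and $X=\sigma^++\sigma^-$. The Rabi frequency is $2|f_j|$. In the staggered chain, $V_{j,j+1}$ equals $V_1$ for odd $j$ and $V_2$ for even $j$. Reference [4] also keeps $V_{j,j+2}=V_{\rm NNN}$ and applies the drive $2f_j=\Omega_1e^{-iV_{j-1,j}t}+\Omega_2e^{-i(V_1+V_2)t}$. With a small detuning $\epsilon$, the resonant terms are

$$
H_{\rm eff}=\sum_j\left[\tfrac12 Q_{j-1}X_j\left(\Omega_1P_{j+1}+\Omega_2Q_{j+1}\right)+\epsilon Q_j\right]+V_{\rm NNN}\sum_jQ_jQ_{j+2}. \tag{2}
$$

This Hamiltonian has the East symmetry: if all sites to the left of some site are empty, they remain empty.

Equation (1) with this drive does not have the symmetry. Take three atoms in the state $|001\rangle$, which is frozen under Eq. (2), and set $\Omega_2=\epsilon=0$. Let $\Omega_1\to0$ with $V_{\rm NNN}=O(\Omega_1^2/V_1)$. For $t=O(V_1/\Omega_1^2)$ we find

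$$
\langle Q_1(t)\rangle=\frac{2J^2}{\Lambda^2}\sin^2\frac{\Lambda t}{2}+O\!\left(\frac{\Omega_1}{V_1}\right),\qquad J=\frac{\Omega_1^2V_1}{4V_2(V_1-V_2)}, \tag{3}
$$

where $\Lambda^2=2J^2+(J-V_{\rm NNN})^2/4$. This and all later statements are derived in the Supplemental Material. The process is second order, like the hopping studied in Ref. [13]. For $V_{\rm NNN}=0$, the excitation spreads to the forbidden side with probability $8/9$, for every $V_1\ne V_2$. A weaker drive only postpones this to $\Omega_1t\sim V_1/\Omega_1$.

*Exact directional antiblockade.—* We divide the atoms into $p$ groups and drive one group at a time, during a *slot* of length $\tau$. A *cycle* consists of $p$ slots. If the interactions have finite range, the groups can be chosen so that atoms in the same group do not interact. The transition frequency of a driven atom,

$$
\nu_j=\sum_{k\ne j}V_{jk}Q_k ,
$$

is then conserved during the slot and takes values in a finite set $S_j$. We work in the interaction picture of $H_0$, which leaves all occupations unchanged.

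At frequency $\nu$, a pulse $f$ flips an atom with some amplitude $b(\nu)$. To first order, $b=-i\hat f$, where $\hat f(\nu)=\int f(t)e^{i\nu t}dt$. The higher orders can be compensated at all frequencies at once [12]. Specifically, for any bounded $g$ on $[0,\tau]$ with $\|g\|_1\le0.8$, there is a pulse $f$ on the same interval such that

$$
b(\nu)=-i\hat g(\nu)\ \text{ for all }\nu,\qquad \|f\|_1\le1.25\|g\|_1,\qquad\|f\|_\infty\le2.2\|g\|_\infty. \tag{4}
$$

Every zero of $\hat g$ is thus an exactly forbidden transition. Combining such pulses also fixes all phases.

**Result 1.** *Let the couplings have finite range. Let $M=\max_j|S_j|$, and let $\Delta$ be the smallest gap between two elements of the same $S_j$. Choose any matrices $G_j(\mu)\in SU(2)$ for $\mu\in S_j$. There is a slot of length $8\pi M^2/\Delta$, with Rabi frequencies below $\Delta/2$, whose propagator is exactly the product of $G_j(\nu_j)$ over the driven atoms.*

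In a periodic array, $p$, $M$ and $\Delta$ do not depend on the number of atoms $N$. The couplings need not be commensurate.

*Kinetically constrained models.—* In the model of Ref. [4], $\nu_j$ determines both neighboring occupations whenever $\min(V_1,V_2,|V_1-V_2|)>2V_{\rm NNN}$. Result 1 therefore gives the Floquet quantum East circuit [3],

$$
U_F=\prod_{j\ \rm odd}e^{-i\theta Q_{j-1}X_j/2}\prod_{j\ \rm even}e^{-i\theta Q_{j-1}X_j/2},
$$

for any $\theta$ and with arbitrary on-site phases. Two groups suffice when $V_{\rm NNN}=0$, and four otherwise. The East symmetry holds exactly at the end of every slot. The term $V_{\rm NNN}$ no longer appears in the simulated model.

The continuous-time models follow as well. The first sum in Eq. (2) splits into an even and an odd part, and Result 1 implements the exponential of each exactly, in a fixed time. A product formula of order $2k$ with step $T$ then has error $O(N(\Omega T)^{2k+1})$ per step, where $\Omega=\max(|\Omega_1|,|\Omega_2|,|\epsilon|)$ [14]. Every factor respects the constraint, so this error never breaks the East symmetry. This covers the QXP, QXQ and East regimes of Ref. [4].

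Consider finally a hypercubic array with two alternating spacings along each axis, with the couplings truncated at any finite range. For almost all spacings, $\nu_j$ determines the occupation of each nearest neighbor. Every nearest-neighbor facilitation rule, such as the North-East rule, is then realized exactly.

*Van der Waals tails.—* With $V_{ik}=C_6/|x_i-x_k|^6$, atoms driven together always interact. One might hope to cancel this effect with a better waveform. It cannot be done.

**Result 2.** *Take an infinite periodic chain with van der Waals interactions. Let the drive be bounded and periodic in $j$, and otherwise arbitrary on $[0,T]$. If the evolution from $0$ to $T$ preserves the East symmetry, then every $f_j$ vanishes almost everywhere.*

The reason is positivity. The tail transfers an excitation between distant regions with an amplitude proportional to the overlap of their responses to the drive. In a periodic array the two responses are equal, so the overlap is a squared norm.

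The violation can nevertheless be made very small. From now on we take the geometry of Ref. [4], $V_2=2V_1\equiv2V$, and group the atoms by $j$ modulo $p$. In each slot, with midpoint $t_c$, we apply Eq. (4) to

$$
g(t)=w(t-t_c)\left(s_1e^{-i\mu_1t}+s_2e^{-i\mu_2t}\right),\qquad \mu_1=V_{j-1,j},\quad\mu_2=3V. \tag{5}
$$

This is the drive of Ref. [4] multiplied by a window $w$. Ideally, atom $j$ flips with amplitude $s_1$ if its left and right neighbors are in $(1,0)$, with amplitude $s_2$ if they are in $(1,1)$, and not at all otherwise. By flip amplitude we mean the norm of the component of the state in which atom $j$ has flipped.

**Result 3.** *Keep the full tail. Let $p\ge2$, $s_1,s_2\ge0$ and $\bar s=s_1+s_2\le0.4$. For every $\tau$ there is a window such that, for any $N$ and any state of the remaining atoms, each flip amplitude differs from its ideal value by at most*

$$
\eta=3\bar s\,e^{-V\tau/16}+21\,\bar s^{2}\,V\tau\,p^{-6}. \tag{6}
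$$

*If the first $L$ sites are initially empty, the amplitude for any of them to be excited after $n$ cycles is at most $nL\eta$.*

Fix $s_1=s_2=\sin(\theta/2)$, and let $\Omega=\theta/(p\tau)$ be the rate of the allowed rotations. Choosing $V\tau=96\ln p$ gives

$$
\eta=O\!\left[(\Omega/V)^6\ln^7(V/\Omega)\right]. \tag{7}
$$

At fixed $L$, chirality now lasts until $\Omega t\sim(V/\Omega)^6$ up to logarithms, compared with $\Omega t\sim V/\Omega$ in Eq. (3).

The sixth power is optimal in the following sense. Let $p$ be even, and let atoms driven together receive the same pulse, of any shape and strength. Suppose that $V\tau\geq1$ and that the pulse flips a lone facilitated atom with amplitude $s_1$. Put $x=V_{j,j+p}\tau$. If $x\le s_1/4$, some forbidden flip has amplitude at least

$$
\frac{x\,s_1^2}{5V^2\tau^2}-3x^2 . \tag{8}
$$

For fixed $s_1$, large $p$ and $1\le V\tau\le p$, this exceeds a constant times $(pV\tau)^{-6}\propto(\Omega/V)^6$.

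*Experimental realization.—* If diagonal light shifts of order $s_{1,2}^2$ are acceptable, one pulse of the form (5) per slot already makes the constraint exact. For $V_{\rm NNN}=0$ it takes $p=2$ and $\tau=2\pi/V$. With $V_{\rm NNN}$ included it takes $p=3$ and $\tau=6\pi/V$. The angle $\theta=2\pi/5$ is allowed in both cases, with peak Rabi frequency below $V$. The resulting rates are $\Omega=V/10$ and $\Omega\simeq V/45$.

For $V=2\pi\times15$ MHz, as in Ref. [4], the slots last 67 ns and 200 ns. For comparison, take $\Omega_1=0.2V$ and $V_{\rm NNN}=2\pi\times0.33$ MHz. The leading term of Eq. (3) then reaches about $0.2$ after $2\,\mu$s.

Result 3 tolerates static shifts that keep each transition frequency within $V/8$ of its nearest-neighbor value. The tail uses less than half of this margin. The second term of Eq. (6) comes only from couplings within a group, which dual-species arrays can suppress [8]. Without it, $p=2$ suffices and the violation is exponentially small in $V/\Omega$.

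*Perspectives.—* The directional antiblockade can be made exact for any finite range, and no periodic drive makes it exact with van der Waals tails. Our protocols need groups of atoms to be addressed in turn, and they are slower than a strong constant drive. We have neglected decay and dephasing. Result 3 controls flip probabilities and leaves the diagonal phases from the tail in the circuit. Its constants are not optimized, so Eq. (7) is an asymptotic statement. It remains open whether aperiodic drives, or different pulses within a group, can improve on the sixth power.

## SUPPLEMENTAL MATERIAL

### Leakage under constant drives

Set $V_{0,1}=V_2$, as in Ref. [4]. In the frame of the lasers,

$$
H=H_0-V_2Q_1-V_1Q_2-V_2Q_3+\tfrac12\Omega_1(X_1+X_2+X_3).
$$

We count $V_{\rm NNN}$ as second order. The unperturbed level $-V_2$ contains $001$, $100$, $110$ and $111$. The other energies are $0$ for $000$, $-V_1$ for $010$ and $011$, and $-2V_2$ for $101$.

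Within the level, the first-order Hamiltonian couples $100\leftrightarrow110\leftrightarrow111$. Its nonzero eigenvalues are $\pm\Omega_1/\sqrt2$. Its kernel is spanned by $|001\rangle$ and $|z\rangle=(|100\rangle-|111\rangle)/\sqrt2$. Put $\kappa=\Omega_1^2/4V_2$. On the states $(001,100,111)$, the second-order Hamiltonian is

$$
\begin{pmatrix}J-\kappa&0&J\\0&0&\kappa\\J&\kappa&J+V_{\rm NNN}\end{pmatrix}.
$$

On the kernel, this gives a coupling $-J/\sqrt2$ and a detuning $(J-V_{\rm NNN})/2$. Each of the two perturbative reductions changes the basis by $O(\Omega_1/V_1)$ and omits terms of order $\Omega_1^3/V_1^2$. Both errors are $O(\Omega_1/V_1)$ for $t=O(V_1/\Omega_1^2)$. The Rabi formula gives Eq. (3).

### Pulses with a prescribed response

For completeness we prove Eq. (4). The argument is a continuous-time version of the fixed-point iteration of Dong et al. [12]. The propagator at frequency $\nu$ is

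$$
u=\begin{pmatrix}a&-b^*\\ b&a^*\end{pmatrix},\qquad i\dot b=fe^{i\nu t}a,\qquad i\dot a=f^*e^{-i\nu t}b.
$$

Its Dyson series gives

$$
b(\nu)=-i\sum_{n\ge0}(-1)^n\!\!\int\limits_{0<t_1<\dots<t_{2n+1}<\tau}\!\! f(t_1)f^*(t_2)\cdots f(t_{2n+1})\,e^{i\nu(t_1-t_2+\dots+t_{2n+1})}.
$$

The alternating sum of the times lies in $[t_1,t_{2n+1}]\subset[0,\tau]$. Use it as an integration variable in place of $t_{2n+1}$. The $n$th integral becomes the Fourier transform of a function $K_n[f]$ supported in $[0,\tau]$, and $K_0[f]=f$.

For $\|f\|_1,\|f'\|_1\le1$, integration over ordered times gives

$$
\|K_n[f]\|_1\le\frac{\|f\|_1}{(2n+1)!},\qquad \|K_n[f]\|_\infty\le\frac{\|f\|_\infty}{(2n)!},\qquad \|K_n[f]-K_n[f']\|_1\le\frac{\|f-f'\|_1}{(2n)!}.
$$

The last bound follows by differentiating along the segment from $f$ to $f'$.

Consider the map $f\mapsto g-\sum_{n\ge1}(-1)^nK_n[f]$. It preserves the unit ball of $L^1[0,\tau]$, because $0.8+\sinh1-1<1$. It is a contraction with constant $\cosh1-1<0.544$. Its fixed point satisfies $b=-i\hat g$ and $\|f\|_1\le\|g\|_1/(2-\sinh1)$. Starting from $f=0$, every iterate obeys $\|f\|_\infty\le\|g\|_\infty/(2-\cosh1)$, and so does the limit. This proves Eq. (4).

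The series for $a$ gives $|a-1|\le\cosh\|f\|_1-1$, which bounds the light shifts. Multiplying $f$ by $e^{i\phi}$ and delaying it by $t_0$ multiplies $b$ by $e^{i(\phi+\nu t_0)}$ and leaves $a$ unchanged.

### Derivation of the exact gates

The drive terms of different atoms in one group commute in the interaction picture, so it suffices to treat one atom. A *box* is the indicator function of an interval, normalized to unit integral.

For $\mu\in S_j$, let $w_\mu$ be the convolution of one box of length $2\pi/\Delta$ with boxes of lengths $2\pi/|\mu'-\mu|$, one for each other $\mu'\in S_j$. Then $\|w_\mu\|_1=\hat w_\mu(0)=1$ and $\hat w_\mu(\mu'-\mu)=0$. Moreover, $\|w_\mu\|_\infty\le\Delta/2\pi$, and the support has length at most $2\pi M/\Delta$.

Apply Eq. (4) to $g=w_\mu e^{-i\mu t}/\sqrt2$. The resulting pulse has Rabi frequency below $\Delta/2$. At each $\mu'\ne\mu$ it acts as a diagonal matrix, independent of its phase and starting time. At $\mu$ it acts as $Z(\chi)R_\phi(\pi/2)$, where

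$$
Z(\chi)={\rm diag}(e^{-i\chi/2},e^{i\chi/2}),\qquad R_\phi(\gamma)=Z(\phi)e^{-i\gamma X/2}Z(-\phi).
$$

The angle $\chi$ is fixed, and $\phi$ is set freely by the laser phase.

Now apply this pulse four times. Since $R_\phi Z(\chi)=Z(\chi)R_{\phi-\chi}$, the product at $\mu$ is $Z(4\chi)$ times four $\pi/2$ rotations with free phases. Taking the middle two phases equal, as in Ref. [15], gives

$$
R_\alpha(\tfrac\pi2)R_\beta(\pi)R_\gamma(\tfrac\pi2)=-Z(\alpha)\left[e^{-i\pi X/4}Z(2\beta-\alpha-\gamma)e^{i\pi X/4}\right]Z(-\gamma).
$$

The bracket is an arbitrary rotation about the $y$ axis, so this is an Euler decomposition of a general element of $SU(2)$.

Use one such block for each $\mu\in S_j$. At a given $\mu$, the other blocks contribute known diagonal factors that do not depend on any free phase. The block for $\mu$ can therefore be chosen to make the total equal to $G_j(\mu)$. There are at most $4M$ pulses, which proves Result 1.

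For the hypercubic array, compare two configurations that differ on the nearest neighbor at distance $r$. The difference of their frequencies is analytic in the spacings. It diverges as $r\to0$, since no other distance from atom $j$ tends to zero. It therefore vanishes only on a set of measure zero, and there are finitely many such pairs of configurations.

For the single-pulse protocols, Eq. (5) gives

$$
\hat g(\nu)=\sum_{c=1,2}s_c\,e^{i(\nu-\mu_c)t_c}\,\hat w(\nu-\mu_c). \tag{S1}
$$

The transition frequencies are $kV+yV_{\rm NNN}$, with $k\in\{0,1,2,3\}$ and $y\in\{0,1,2\}$. If $V_{\rm NNN}=0$, let $w$ be a centered box of length $2\pi/V$. Otherwise, convolve three such boxes, multiplied by $e^{-iyV_{\rm NNN}t}$ for $y=0,1,2$. Then

$$
\hat w(\xi)=\prod_{y=0}^2{\rm sinc}\frac{\pi(\xi-yV_{\rm NNN})}{V},\qquad {\rm sinc}\,z=\frac{\sin z}{z}.
$$

In both cases, tone $c$ contributes exactly zero unless $kV=\mu_c$. When $kV=\mu_c$, $\hat w$ lies between $0.99$ and $1$, provided $V_{\rm NNN}\le0.022V$.

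It remains to check the norm of $g$. The function $|w|$ is bounded by a convolution of boxes whose translates by $2\pi/V$ sum to $V/2\pi$. For $s_1=s_2=s$, the two tones have modulus $2s|\cos[(\mu_2-\mu_1)t/2]|$, which is periodic under that translation. Hence $\|g\|_1\le4s/\pi$ and $\|g\|_\infty\le sV/\pi$. For $s=\sin(\pi/5)$, Eq. (4) applies and gives $2|f|<V$.

### Absence of exact chirality with van der Waals tails

Let $m$ be a common period of the positions and the drive, and let $\ell$ be its physical length. Write $\alpha_t$ for the Heisenberg evolution and $\omega$ for the state with all atoms in $|0\rangle$. An operator is *local* if it has finite support.

We use the Lieb–Robinson bound in series form [16]. Put $\mathcal J_{uv}=|V_{uv}|$ for $u\ne v$ and $\mathcal J_{uu}=\sum_{v\neq u}|V_{uv}|$. Let $\alpha$ be the forward or backward evolution over any subinterval of $[0,T]$. For arbitrary on-site drives and local $A,B$ with disjoint supports,

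$$
\|[\alpha(A),B]\|\le2\|A\|\|B\|\sum_{n\ge1}\frac{(2T)^n}{n!}\sum_{u\in{\rm supp}A,\ v\in{\rm supp}B}(\mathcal J^n)_{uv}. \tag{S2}
$$

Let $\lambda\ge1$ bound the row sums of $\mathcal J$. A walk of $n$ steps from $u$ to $v$ contains a step of length at least $|u-v|/n$. Hence $(\mathcal J^n)_{uv}\le Cn^7\lambda^n(1+|u-v|)^{-6}$, and

$$
\|[\alpha(A),B]\|\le C\|A\|\|B\|\sum_{u\in{\rm supp}A,\ v\in{\rm supp}B}(1+|u-v|)^{-6}. \tag{S3}
$$

By averaging over the unitaries outside $[-n,n]$ [17], we can then write $\alpha(A)=\sum_nA_n$, with $A_n$ supported in $[-n,n]$ and $\|A_n\|=O(n^{-5})$. Finally, define the response

$$
\chi_O(t)=\sum_u\omega([\alpha_t(Q_u),O]).
$$

If $O$ is supported in $[-n,n]$, Eq. (S3) bounds both $|\chi_O|$ and $|\chi_{\alpha_T(O)}|$ by $C(2n+1)\|O\|$.

*Step 1: the symmetry makes a commutator vanish.* Let $A$ and $B$ be local, with $A$ entirely to the left of $B$. Let $\Pi$ be the product of the $P_i$ over the support of $A$. By the East symmetry, $\alpha_T(\Pi)$ fixes the vectors $|\omega\rangle$, $B|\omega\rangle$ and $B^\dagger|\omega\rangle$. Since $\Pi A\Pi=\omega(A)\Pi$, both $\omega(\alpha_T(A)B)$ and $\omega(B\alpha_T(A))$ equal $\omega(A)\omega(B)$. Thus

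$$
\omega([\alpha_T(A),B])=0. \tag{S4}
$$

*Step 2: large distances.* Take any local $A$ and $B$, and take $\rho$ so large that both are supported in $[-\rho/2,\rho/2]$. Let $A_D$ be $A$ shifted to the left by $D>4\rho$ sites, with $D$ a multiple of $m$. Define

$$
I=[-D-\rho,-D+\rho],\qquad I'=[-\rho,\rho],\qquad K=\sum_{u\in I,\,v\in I'}V_{uv}Q_uQ_v.
$$

Let $\alpha'$ be generated by $H-K$. At fixed $\rho$ we have $\|K\|=O(D^{-6})$, so Duhamel's formula gives

$$
\omega([\alpha_T(A_D),B])=\omega([\alpha'_T(A_D),B])+i\int_0^T\!\omega\big([[\alpha_t(K),\alpha_T(A_D)],B]\big)\,dt+O(D^{-12}). \tag{S5}
$$

We bound the first term on the right with Eq. (S2), by the single-big-jump argument for heavy-tailed walks. A contributing walk of $n$ steps has a step $u\to v$ of length at least $D/2n$, whose weight is at most $C(n/D)^6$. The couplings from $I$ to $I'$ have been removed, so $u\notin I$ or $v\notin I'$. The walk therefore contains a second step of length at least $\rho/2n$. The summed weight of that step is at most $Cn/\rho$, since $\sum_v|u-v|\mathcal J_{uv}$ is bounded. Summing over the positions of the two steps and over all other steps gives at most $Cn^9\lambda^nD^{-6}\rho^{-1}$. The first term is thus at most $CD^{-6}\rho^{-1}$, with $C$ independent of $D$ and $\rho$.

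In the second term, let $D\to\infty$ at fixed $\rho$. Then $(D\ell/m)^6V_{uv}\to C_6$. Evolved operators near $-D$ and near $0$ commute in this limit, and $\omega$ factorizes between them. The contribution of $Q_uQ_v$ to the integrand tends to

$$
\omega([\alpha_t(Q_u),\alpha_T(A_D)])\;\omega([\alpha_t(Q_v),B]).
$$

By periodicity, the first factor depends on $u$ and $D$ only through $u+D$.

The left side of Eq. (S5) vanishes by Eq. (S4). Multiply by $(D\ell/m)^6$, let $D\to\infty$, and then let $\rho\to\infty$. Dominated convergence gives, for all local $A$ and $B$,

$$
\int_0^T\chi_{\alpha_T(A)}(t)\,\chi_B(t)\,dt=0. \tag{S6}
$$

*Step 3: positivity.* Since $\sum_n(2n+1)n^{-5}$ converges, Eq. (S6) extends by linearity to evolved local operators. Fix $j$ and $t_0\in[0,T]$. Choose $B=\alpha_{t_0}(\sigma_j^+)$ and $A=\alpha_T^{-1}(B^\dagger)$, which is $\sigma_j^-$ evolved backward over $[t_0,T]$. Then

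$$
\chi_{\alpha_T(A)}=\chi_{B^\dagger}=-\chi_B^*,
$$

so Eq. (S6) reads $\int_0^T|\chi_B|^2dt=0$. The function $\chi_B$ is a uniformly convergent sum of continuous functions, and hence vanishes everywhere. At $t=t_0$, the identity $[Q_u,\sigma_j^+]=\delta_{uj}\sigma_j^+$ gives $\langle\sigma_j^+(t_0)\rangle=0$, where the expectation is taken in $\omega$.

*Step 4: the drive vanishes.* We have shown that $\langle\sigma_j^\pm(t)\rangle=0$ for all $j$ and $t$. Therefore

$$
\frac{d\langle Q_j\rangle}{dt}=-if_j\langle\sigma_j^+\rangle+if_j^*\langle\sigma_j^-\rangle=0,
$$

and the state remains $\omega$ at all times. In that state $d\langle\sigma_j^-\rangle/dt=-if_j$, so $f_j=0$ almost everywhere. This proves Result 2. The dynamics of finite segments converges to $\alpha_t$, so a nonzero drive also violates the symmetry in every sufficiently long segment.

### Upper bound on the violation

The spacings are $r_1$ and $r_2=2^{-1/6}r_1$. Atoms $d\ge2$ sites apart are separated by at least $0.927\,d\,r_1$, so $V_{j,j+d}\le1.6Vd^{-6}$. The tail therefore shifts each transition frequency by less than $0.056V<V/8$. The total coupling of an atom to the rest of its group is $W\le3.3Vp^{-6}$.

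Take

$$
w(t)=h(t)\,e^{-Vt^2/4\tau}\quad\text{for }|t|\le\tau/2,\qquad h(t)=\frac{8\sin(Vt/2)\sin(Vt/8)}{\pi Vt^2}.
$$

The transform $\hat h(\xi)$ is a trapezoid, equal to $1$ for $|\xi|\le3V/8$ and to $0$ for $|\xi|\ge5V/8$. The Cauchy–Schwarz inequality gives $\|h\|_1\le2$.

The Gaussian factor convolves $\hat h$ with a normal distribution of variance $V/2\tau$. This distribution has weight at most $e^{-V\tau/16}$ outside $[-V/4,V/4]$. Truncating to $|t|\le\tau/2$ changes the transform by at most $2e^{-V\tau/16}$. Hence $\hat w$ is within $3e^{-V\tau/16}$ of $1$ for $|\xi|\le V/8$, and within the same distance of $0$ for $|\xi|\ge7V/8$.

Since $\|g\|_1\le2\bar s\le0.8$, Eq. (4) applies, and every pulse has $\|f\|_1\le r\equiv2.5\bar s$. By Eq. (S1), $|b(\nu)|$ is within $3\bar s e^{-V\tau/16}$ of its ideal value at every possible transition frequency.

Now fix the conserved occupations of the undriven atoms. Pass to the interaction picture of all driven atoms other than $j$, including their mutual couplings. Atom $j$ then evolves with

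$$
\left[\nu_0+\mathcal B(t)\right]Q_j+f\sigma_j^++f^*\sigma_j^-,\qquad \mathcal B(t)=\sum_kV_{jk}Q_k(t),
$$

where $\nu_0$ comes from the undriven atoms and $k$ runs over the other driven atoms. Only the drive on atom $k$ fails to commute with $Q_k$. Thus $\|\dot Q_k\|\le|f_k|$, and $\delta\mathcal B=\mathcal B(t)-\mathcal B(0)$ has norm at most $Wr$.

Let $U$ be the propagator of this Hamiltonian, and let $U_0$ be the propagator with $\mathcal B(t)$ replaced by $\mathcal B(0)$. On each eigenspace of $\mathcal B(0)$, $U_0$ is the two-level evolution just analyzed. Moreover,

$$
U-U_0=-i\int_0^\tau U(\tau,t)\,Q_j\,\delta\mathcal B\;U_0(t,0)\,dt .
$$

The commutator of either Hamiltonian with $Q_j$ has norm $|f|$. Hence $\|Q_jU_0(t,0)P_j\|\le r$ and $\|P_jU(\tau,t)Q_j\|\le r$. Both $Q_j(U-U_0)P_j$ and $P_j(U-U_0)Q_j$ therefore have norm at most $W\tau r^2\le21\bar s^2V\tau p^{-6}$. This proves Eq. (6).

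Let $\Pi_L$ project onto states whose first $L$ sites are empty. In one slot, only driven atoms can be excited, and each driven atom $j\le L$ adds at most $\eta$ to $\|(1-\Pi_L)U\Pi_L\|$. Every atom is driven once per cycle. Summing over slots gives the bound $nL\eta$ and completes the proof of Result 3.

### Lower bound on the violation

Take $N=p+2$. Atoms $2$ and $p+2$ receive the same pulse, and all other atoms are in $|0\rangle$. Let $u(t)$ be the single-atom propagator at $\nu=0$, and define

$$
\beta=|\langle1|u(\tau)|0\rangle|,\qquad q(t)=u^\dagger(t)Qu(t),\qquad \mathcal A(t)=\langle1|q(t)|0\rangle.
$$

The two-atom propagator is $(u\otimes u)\tilde U$, where $\tilde U$ is generated by $(x/\tau)\,q\otimes q$. In particular, $\|\tilde U-1\|\le x$.

If $\beta>2x$, the initial state $|00\rangle$ gives a forbidden flip of atom 2 with amplitude at least $\beta-x>x$. This exceeds Eq. (8). We may therefore assume $\beta\le2x\le s_1/2$.

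A lone atom with an excited left neighbor has $\nu=V$. Its propagator is $u\tilde u$, where $\tilde u$ is generated by $Vq(t)$. Hence $s_1\le\beta+V\int_0^\tau|\mathcal A|\,dt$, and the Cauchy–Schwarz inequality gives

$$
\int_0^\tau|\mathcal A|^2dt\ge\frac{s_1^2}{4V^2\tau}.
$$

For the two driven atoms, the Dyson series gives

$$
\langle10|\tilde U|01\rangle=-i\frac x\tau\int_0^\tau|\mathcal A|^2dt+R,\qquad|R|\le\frac{x^2}2,
$$

and $|\langle00|\tilde U|01\rangle|\le x$. Starting from $|01\rangle$, the amplitude for exciting atom 2 is therefore at least

$$
|\langle10|(u\otimes1)\tilde U|01\rangle|\ \ge\ \sqrt{1-\beta^2}\,\frac{x\,s_1^2}{4V^2\tau^2}-\frac{x^2}{2}-\beta x .
$$

Since $\beta\le1/2$ and $\beta\le2x$, this implies Eq. (8). Finally, $x\simeq1.4\,V\tau p^{-6}$. For $V\tau\le p$, the negative term in Eq. (8) is smaller than the positive one by a factor $O(p^{-3})$, which gives the stated scaling.
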